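\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Sb}{\overline{S}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title{Motives of Nullcones of Representations of Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
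We decompose the rational Voevodsky motive of the nullcone of any representation of a reductive group, over any field, in terms of the homology of an explicit finite complex. We deduce a closed formula for its class in the Grothendieck ring, and we show that the nilpotent Chow--Hall algebra of every quiver is Koszul.
\end{abstract}

\section{Introduction}

The nullcone $N$ of a representation $V$ of a reductive group $G$ consists of the vectors which invariants cannot separate from zero. It is usually singular and reducible, and the main tool for its study is the Hesselink stratification \cite{H}. Clarke and Premet \cite{CP} use this stratification to show that the points of $N$ over finite fields are counted by a polynomial, which is determined recursively.

Closed formulas are available when $V$ is a space of quiver representations. After a point count by Bozec, Schiffmann and Vasserot \cite{BSV}, G\"osmann and Reineke \cite[Theorem 2.2, Corollary 3.3]{GR} computed the class $[N]$ in the Grothendieck ring of complex varieties, by a recursion and as an alternating sum over ordered decompositions of the dimension vector. G\"osmann \cite{G} observed that the same sum counts points over finite fields. These formulas are specific to quivers. Moreover, $[N]$ is an Euler characteristic, and does not determine the individual cohomology groups or Chow groups of $N$.

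In this paper we remove both restrictions. Our main result (Theorem \ref{main}) states that, for every split reductive group over any field and every representation, the rational Voevodsky motive of $N$ is a direct sum of shifted Tate motives. The multiplicities are given by the homology of a finite complex, written down from the roots of $G$ and the weights of $V$. This determines the Betti numbers, the rational Chow groups and the mixed Hodge structure of $N$ (Corollary \ref{betti}). The result extends to non-split groups (Corollary \ref{nonsplit}).

Passing to Euler characteristics gives a closed formula and a recursion for $[N]$ (Corollaries \ref{class} and \ref{recursion}). For quivers, the closed formula is the one of \cite{GR}, and we determine exactly when its terms are Betti numbers (Corollary \ref{quiver}).

Our second result (Theorem \ref{resolution}) lifts the complex to a free resolution of the equivariant Chow group of $N$. For an arbitrary quiver, this gives a presentation of the nilpotent Chow--Hall algebra and shows that it is Koszul (Theorem \ref{koszul}). For symmetric quivers, the Koszul dual is, up to signs, the algebra introduced in \cite{DFR}, whose Koszul property was proved by other means in \cite{DFKR}.

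Two ideas are taken from earlier work. The comparison of semistability for $G$ and for a maximal torus through anti-invariants of the Weyl group is due to Ellingsrud and Str\o mme \cite{ES} for Chow rings of quotients, and to Brion \cite{B1} for equivariant cohomology. Proposition \ref{abel} is a motivic version of it. Complexes supported on labelled polytopes and arrangements come from the theory of cellular resolutions \cite{BS,NPS}.

Rational coefficients are necessary for the decomposition, since the nilpotent cone of $\mathfrak{sl}_2(\mathbb{C})$ already has torsion in its Chow groups. In positive characteristic, our formulas for the class $[N]$ are proved only modulo purely inseparable morphisms. The other results are not affected by this.

\section{An explicit decomposition of the motive of the nullcone}

\subsection{Representations and their nullcone}\label{setup}

Let $k$ be a field and $G$ a split connected reductive $k$-group. We fix a split maximal torus $T$ inside a Borel subgroup $B$. Let $W$ be the Weyl group, $X$ the character group of $T$, and $n$ the number of positive roots. Let $V=\bigoplus_\chi V_\chi$ be a finite-dimensional representation of $G$.

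Choose a finite $W$-stable set $\Psi\subset X$ containing the roots of $G$ and the weights of $V$. Prescribing the signs of all elements of $\Psi$ divides $\mathfrak{a}=\Hom(X,\mathbb{R})$ into relatively open cones, called faces. They form a poset $\Sigma$, where $F\leq F'$ if $F\subset\overline{F'}$. The faces in the closed dominant chamber form a set $\Sigma^+$ of representatives for the $W$-orbits.

A face $F$ has a codimension $c(F)$, and it defines a parabolic subgroup $P_F$ with Levi subgroup $L_F\supset T$. The Weyl group $W_F$ of $L_F$ is the stabilizer of $F$. We write $n_F$ for the number of positive roots of $L_F$, and put
\[V_F=\bigoplus_{\chi|_F>0}V_\chi .\]
Thus $V_F\subset V_{F'}$ for $F\leq F'$. By the Hilbert--Mumford criterion, the nullcones for $T$ and for $G$ are the reduced closed subvarieties
\[N_T=\bigcup_{F\in\Sigma}V_F,\qquad N=N(G,V)=G\cdot N_T .\]

We recall the theory of optimal destabilization, over an algebraically closed field. Fix a $W$-invariant scalar product on $X_\Q$, and use it to view rational characters as rational cocharacters. For $0\neq u\in V$, let $\beta(u)$ be the point of smallest norm in the convex hull of the weights occurring in $u$. Then $u\in N_T$ if and only if $\beta(u)\neq0$. We call $u$ optimal if $|\beta(u)|\geq|\beta(gu)|$ for all $g\in G$.

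For $0\neq\beta\in X_\Q$, we have groups $P_\beta$, $L_\beta$, $W_\beta$ as above. Let $V_{\geq\beta}$ and $V_{=\beta}$ be the sums of the $V_\chi$ with $(\chi,\beta)\geq(\beta,\beta)$ and $(\chi,\beta)=(\beta,\beta)$, respectively. Let $u\mapsto u_\beta$ be the projection to $V_{=\beta}$. Let $T'_\beta\subset T$ be the subtorus of codimension one killed by $\beta$, and let $L'_\beta$ be generated by $T'_\beta$ and the derived group of $L_\beta$. The definitions show that
\begin{equation}\label{torusbeta}
\beta(u)=\beta\iff u\in V_{\geq\beta}\ \text{ and }\ u_\beta\notin N(T'_\beta,V_{=\beta}).
\end{equation}
We put $V^{\rm ss}_{\geq\beta}=\{u\in V_{\geq\beta}\mid u_\beta\notin N(L'_\beta,V_{=\beta})\}$.

\begin{Theorem}[{\cite{Ke,H,Ki,Ne}}]\label{kempf}
The following hold in every characteristic.
\begin{enumerate}
\item[$(1)$] A vector $u$ with $\beta(u)=\beta\neq0$ is optimal if and only if $u\in V^{\rm ss}_{\geq\beta}$.
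\item[$(2)$] In this case, $g^{-1}u$ is optimal if and only if $gTg^{-1}\subset P_\beta$, that is, if and only if $g\in P_\beta W$.
\item[$(3)$] The variety $N\setminus\{0\}$ is stratified by finitely many sets $G\cdot V^{\rm ss}_{\geq\beta}$ with $\beta$ dominant, and the maps $G\times^{P_\beta}V^{\rm ss}_{\geq\beta}\to G\cdot V^{\rm ss}_{\geq\beta}$ are proper and bijective.
\end{enumerate}
\end{Theorem}

\subsection{Motives}\label{motives}

All motives and Chow groups have rational coefficients. For a variety $Y$, let $\DM(Y)$ be the category of Beilinson motives with its six operations \cite{CD}, viewed as a symmetric monoidal stable $\infty$-category \cite{R}. For $f\colon Z\to\Spec k$, the motive with compact support is $M^c(Z)=f_*f^!\one$. It is dual to $f_!\one$. We abbreviate $\Q\{p\}=\Q(p)[2p]$, so that $M^c(\mathbb{A}^p)=\Q\{p\}$. We use the following standard facts \cite{CD,CD2,L}.
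\begin{enumerate}
\item[(M1)] A closed subvariety $Z'\subset Z$ gives a triangle $M^c(Z')\to M^c(Z)\to M^c(Z\setminus Z')$. Passing to a Zariski-locally trivial $\mathbb{A}^r$-bundle tensors $M^c$ with $\Q\{r\}$. Finite universal homeomorphisms do not change $M^c$.
\item[(M2)] The group $\Hom(\Q\{p\},M^c(Z)[j])$ equals $\CH_p(Z)$ for $j=0$ and vanishes for $j>0$.
\item[(M3)] A constructible object of $\DM(Y)$ is zero if its pullback to every geometric point is zero.
\item[(M4)] On the thick subcategory of $\DM(k)$ generated by the $\Q\{p\}$, there are exact functors $\gr_p$ to $D^b(\Q)$, given by the weight filtration. They satisfy $\gr_p\Q\{p\}=\Q$ and $\gr_p\Q\{p'\}=0$ for $p'\neq p$.
\end{enumerate}
We call a motive \emph{split Tate} if it is a finite direct sum of objects $\Q\{p\}[i]$, and \emph{pure Tate} if only $i=0$ occurs. These objects have endomorphism ring $\Q$, so both properties pass to direct summands by the Krull--Schmidt theorem. On pure Tate motives we have $\gr_p=\Hom(\Q\{p\},-)$, and isomorphisms can be detected by these functors.

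If $W$ acts on an object $M$, we write $M^{\sgn}$ for the image of the idempotent $|W|^{-1}\sum_w\sgn(w)w$.

Let $S={\rm Sym}(X_\Q)$ and $\Sb=S\otimes_{S^W}\Q$. Then $\Sb=\CH^*(G/B)=\CH^*(G/T)$ is the regular representation of $W$, and the sign character occurs in the top degree $n$. The motive $M^c(G/T)$ is pure Tate, and therefore
\begin{equation}\label{GT}
M^c(G/T)^{\sgn}=\Q\{n\},\quad\text{generated by the cycle }[B/T].
\end{equation}

\subsection{The decomposition}

The zonotope $\sum_{\chi\in\Psi}[-\chi,\chi]$ has one cell of dimension $c(F)$ for each $F\in\Sigma$, and its poset of cells is opposite to $\Sigma$. Let $o_F$ be the one-dimensional $\Q$-space of orientations of this cell, or equivalently of $\mathfrak{a}/\langle F\rangle$. The group $W_F$ acts on $o_F$ by the sign character. We write $F\lessdot F'$ if $F<F'$ and $c(F)=c(F')+1$. In this case we have the incidence isomorphism $\varepsilon_{F,F'}\colon o_F\to o_{F'}$.

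For $F\leq F'$, let $e_{F,F'}\in S^{W_{F'}}$ be the product of the weights of $V_{F'}/V_F$, with multiplicities. We define a complex $K$ by
\[K_i=\bigoplus_{F\in\Sigma^+,\ c(F)=i}S^{W_F}\otimes o_F,\qquad
\partial(f\otimes o)=\sum_{F\lessdot F'\in\Sigma^+}e_{F,F'}f\otimes\varepsilon_{F,F'}(o).\]
A homogeneous polynomial $f$ in the summand of $F$ is given the \emph{level}
\[p=n+\dim V_F-\deg f,\]
which is preserved by $\partial$. Replacing $S$ by $\Sb$ gives the finite-dimensional complex
\[C=K\otimes_{S^W}\Q .\]
We denote by $h_{i,p}$ the dimension of the level $p$ part $H_i(C)_p$ of its homology.

\begin{Theorem}\label{main}
For every representation $V$ of a split connected reductive group over any field, we have
\[M^c(N)\cong\bigoplus_{i,p}\Q(p)[2p+i]^{\oplus h_{i,p}} .\]
\end{Theorem}

The proof takes up the rest of this section.

\subsection{Reduction to a maximal torus}

We call a $W$-variety $Z$ \emph{negligible} if $M^c(Z)^{\sgn}=0$. This notion has three formal properties.
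\begin{enumerate}
\item[(a)] Let $Z'\subset Z$ be closed and $W$-stable. If two of $Z$, $Z'$, $Z\setminus Z'$ are negligible, so is the third, by (M1).
\item[(b)] If $Z=W\times^{W'}Z'$ for a subgroup $W'$, then $M^c(Z)^{\sgn}$ is the sign part of $M^c(Z')$ for $W'$.
\item[(c)] If $f\colon Z\to Y$ is $W$-invariant and has negligible geometric fibres, then $Z$ is negligible. Indeed, $(f_!\one)^{\sgn}=0$ by base change and (M3).
\end{enumerate}

\begin{Lemma}\label{fibre}
Let $k$ be algebraically closed and $v\in N(k)$. Then the open subset
\[U(v)=\{gT\mid g^{-1}v\notin N_T\}\subset G/T\]
is negligible for the action of $W$ by right translation.
\end{Lemma}

\begin{proof}
We use induction on $\dim T$, for all algebraically closed fields at once. Since $U(0)$ is empty, we assume $v\neq0$. After a left translation, we may assume that $v$ is optimal and that $\gamma=\beta(v)\neq0$ is dominant.

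The variety $G/T$ is the finite disjoint union of the sets
\[Z_\beta=\{gT\mid\beta(g^{-1}v)=\beta\},\qquad |\beta|\leq|\gamma| .\]
They are permuted by $W$, and $Z_0=U(v)$. For each $r$, the union of the $Z_\beta$ with $|\beta|\geq r$ is closed. Inside the union $Z(r)$ of those with $|\beta|=r>0$, the set $Z_\beta$ is defined by the closed condition $g^{-1}v\in V_{\geq\beta}$. It is therefore open and closed in $Z(r)$.

We first show that the complement of $Z(|\gamma|)$ is negligible. By Theorem \ref{kempf}(2), we have $Z(|\gamma|)=W\times^{W_\gamma}(P_\gamma/T)$. The variety $P_\gamma/T$ is an affine space bundle over $L_\gamma/T$. By (b) and by \eqref{GT} for $L_\gamma$, the motive $M^c(Z(|\gamma|))^{\sgn}$ is $\Q\{n\}$, generated by the antisymmetrization of $[B/T]$. By \eqref{GT} for $G$, it maps isomorphically to $M^c(G/T)^{\sgn}$. Now (M1) gives the claim.

Next let $0<|\beta|<|\gamma|$, and consider the $W_\beta$-invariant map $Z_\beta\to G/L_\beta$. Take a geometric point $gT$ of $Z_\beta$ and put $u=g^{-1}v$. This vector is not optimal, so $u_\beta\in N(L'_\beta,V_{=\beta})$ by Theorem \ref{kempf}(1). The projection $V_{\geq\beta}\to V_{=\beta}$ is $L_\beta$-equivariant. Hence \eqref{torusbeta} identifies the fibre through $gT$ with
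\[U(u_\beta)\subset L'_\beta/T'_\beta=L_\beta/T,\]
formed for the representation $V_{=\beta}$ of $L'_\beta$. By induction, this fibre is negligible for $W_\beta$. By (c) and (b), $Z(r)$ is negligible whenever $0<r<|\gamma|$.

Removing these sets one at a time from the complement of $Z(|\gamma|)$ and using (a), we find that $Z_0$ is negligible.
\end{proof}

Let $E\to Y$ be a $G$-torsor such that $E/T$ is a variety. If $Z\subset V$ is stable under the normalizer of $T$, then $W$ acts on $E\times^TZ$.

\begin{Proposition}\label{abel}
The map $M^c(E\times^TN_T)^{\sgn}\to M^c(E\times^TN)^{\sgn}$ is an isomorphism. In particular,
\[M^c(N)\otimes\Q\{n\}\cong M^c(G\times^TN_T)^{\sgn}.\]
\end{Proposition}

\begin{proof}
The geometric fibres of $E\times^T(N\setminus N_T)\to E\times^GN$ are varieties $U(v)$. The first claim thus follows from Lemma \ref{fibre}, (c) and (M1). For $E=G$ we have $G\times^TN\cong G/T\times N$, with $W$ acting on the first factor only, and we apply \eqref{GT}.
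\end{proof}

\subsection{The nullcone of the torus}

For a functor $h$ from $\Sigma$ to $\Q$-vector spaces, let $C(\Sigma,h)$ be the cellular chain complex of the zonotope with coefficients in $h$. Its terms are $\bigoplus_{c(F)=i}h(F)\otimes o_F$. This complex computes $\hocolim h$. Indeed, it is exact in $h$, and for the projective functor represented by a face it is the chain complex of a closed cell.

We will use the following observation twice.
\begin{equation}\label{convex}
\parbox{0.82\textwidth}{An upward closed subset of $\Sigma$ whose union is non-empty and convex has contractible nerve.}
\end{equation}
To see this, map the union to the subset by sending a point to its face. The preimage of $\{F'\mid F'\geq F\}$ is the open star of $F$, which is convex. The map is therefore a weak equivalence by \cite{Mc}.

\begin{Lemma}\label{descent}
Let $E$ be a $T$-torsor over a variety. Then $\one\cong\holim_F\one_{E\times^TV_F}$ in $\DM(E\times^TN_T)$. Consequently,
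\[M^c(E\times^TN_T)\cong\hocolim_{F\in\Sigma}M^c(E\times^TV_F).\]
\end{Lemma}

\begin{proof}
By (M3), we can test the natural map at a geometric point, represented by some $v\in N_T$. There the limit is the cochain complex of the nerve of $\{F\mid v\in V_F\}$, tensored with $\one$. The union of these faces is the set on which all weights occurring in $v$ are positive, so \eqref{convex} applies. For the second claim, we push forward with compact support and dualize.
\end{proof}

\begin{Proposition}\label{split}
The motive $M^c(G\times^TN_T)$ is split Tate.
\end{Proposition}

\begin{proof}
Let $E=G/R_u(B)$, a $T$-torsor over $G/B$, and consider the maps
\[E\times^TN_T\xrightarrow{\ \pi\ }G/B\xrightarrow{\ b\ }\Spec k .\]
Since $G\times^TN_T$ is an affine space bundle over $E\times^TN_T$, it suffices to show that $b_*\pi_!\one$ is split Tate. We will obtain this motive from a complex of graded vector spaces.

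\emph{Step 1.} The objects $\Q\{p\}$ have no negative self-extensions, so they span an ordinary groupoid in $\DM(k)$. The symmetry of $\Q\{1\}^{\otimes2}$ is the identity. Hence $p\mapsto\Q\{-p\}$ is a symmetric monoidal functor from the discrete category $\mathbb{Z}$ to $\DM(k)$. It extends to a symmetric monoidal, colimit preserving functor $\Phi$ from the derived category of graded $\Q$-vector spaces to $\DM(k)$. A complex of vector spaces is the sum of its shifted homology groups. Thus $\Phi$ sends complexes with finite-dimensional homology to split Tate motives.

\emph{Step 2.} We claim that $\Phi(\Sb)\cong b_*\one$ as commutative algebras in $\DM(k)$. Both $S$ and $S^W$ are polynomial rings over $\Q$, so $\Phi(S)$ and $\Phi(S^W)$ are free commutative algebras. First Chern classes therefore define an algebra map $\Phi(S)\to b_*\one$. Its restriction to $\Phi(S^W)$ is determined up to homotopy by the images of the basic invariants in $\CH^*(G/B)$. These are zero, so the restriction factors through the augmentation.

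Since $S$ is free over $S^W$, the ring $\Sb$ is the homotopy pushout of $S\leftarrow S^W\to\Q$. We obtain an algebra map $\Phi(\Sb)\to b_*\one$. It is a map of pure Tate motives which induces the isomorphism $\Sb\cong\CH^*(G/B)$, and the claim follows.

\emph{Step 3.} By adjunction we have an algebra map $b^*\Phi(\Sb)\to\one$. Hence
\[\Theta(M)=b^*\Phi(M)\otimes_{b^*\Phi(\Sb)}\one\]
is an exact symmetric monoidal functor from perfect complexes of graded $\Sb$-modules to $\DM(G/B)$. The natural map $\Phi(M)\to b_*\Theta(M)$ is an isomorphism for the grading shifts of $\Sb$ by Step 2, and thus for all perfect $M$.

Choose a basis of $V$ consisting of vectors of weights $\chi_1,\dots,\chi_m$. Then $E\times^TV$ is the sum of line bundles $\pi_j\colon\mathcal{L}_j\to G/B$. The Thom isomorphism identifies restriction to the zero section, $\pi_{j!}\one\to\one$, with the first Chern class of $\mathcal{L}_j$. This arrow is thus isomorphic to the image under $\Theta$ of multiplication by $\chi_j$, viewed as a map $\Sb(-1)\to\Sb$.

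For $I\subset\{1,\dots,m\}$, let $\pi_I$ be the projection of $\bigoplus_{j\in I}\mathcal{L}_j$. By the K\"unneth formula, the cubical diagram $I\mapsto\pi_{I!}\one$ is the tensor product of the $m$ arrows above. It is therefore the image under $\Theta$ of a cubical diagram of free $\Sb$-modules. By Lemma \ref{descent}, $\pi_!\one$ is the limit of its restriction along $F\mapsto\{j\mid\chi_j|_F>0\}$. This is a finite limit, so $\pi_!\one\cong\Theta(M)$ for a perfect complex $M$. We conclude that $b_*\pi_!\one\cong\Phi(M)$ is split Tate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{abel} and \ref{split}, $M^c(N)$ is split Tate. The multiplicity of $\Q\{p\}[i]$ in it is the dimension of
\[H_i\bigl(\gr_pM^c(N)\bigr)=H_i\bigl(\gr_{p+n}M^c(G\times^TN_T)\bigr)^{\sgn}.\]
The variety $Z_F=G\times^TV_F$ is a vector bundle over $G/T$. Its motive is pure Tate, and $h(F)=\CH_*(Z_F)$ equals $\Sb\cdot[Z_F]$. For $F\leq F'$, the map $h(F)\to h(F')$ is multiplication by the Euler class $e_{F,F'}$. The Weyl group acts by $w(f[Z_F])=w(f)[Z_{wF}]$. Lemma \ref{descent} and (M4) give a $W$-equivariant isomorphism
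\[H_i\bigl(\gr_*M^c(G\times^TN_T)\bigr)\cong H_i\bigl(C(\Sigma,h)\bigr).\]

An anti-invariant chain in $C(\Sigma,h)$ is determined by its components at the faces $F\in\Sigma^+$. These are arbitrary elements of $\Sb^{W_F}\otimes o_F$, because $W_F$ acts on $o_F$ by the sign character. If $F\lessdot F'$ and $F'\in\Sigma^+$, then $F\in\Sigma^+$. So the differential acts on these components by the formula defining $\partial$, and $C(\Sigma,h)^{\sgn}\cong C$. Finally, the cycle $f[Z_F]$ has dimension $2n+\dim V_F-\deg f$. This equals $p+n$ exactly when $f$ has level $p$.
\end{proof}

\section{Applications and examples}

\subsection{Applications}

Applying realization functors and (M2) to Theorem \ref{main}, we obtain the following.

\begin{Corollary}\label{betti}
For every prime $\ell$ invertible in $k$, we have
\[\dim H^j_c(N_{\bar k},\Q_\ell)=\sum_ph_{j-2p,p},\qquad \dim\CH_p(N)=h_{0,p}.\]
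These numbers depend only on the root datum of $G$ and the character of $V$, and in particular not on the characteristic. For $k=\mathbb{C}$, the mixed Hodge structure $H^j_c(N,\Q)$ is the direct sum $\bigoplus_p\Q(-p)^{\oplus h_{j-2p,p}}$.
\end{Corollary}

Now let $G$ be any connected reductive $k$-group. Choose a maximal $k$-torus $T$ and a finite Galois extension $k'/k$ with group $\Gamma$ which splits $T$. Form the complex $C$ over $k'$, using a $\Gamma$-stable set $\Psi$. For $\gamma\in\Gamma$, there is a unique $w\in W$ such that $\gamma^*=w\gamma$ preserves the dominant chamber. The elements $\gamma^*$ define an action of $\Gamma$ on $C$, so we can view $H_i(C)_p$ as an Artin motive.

\begin{Corollary}\label{nonsplit}
In this situation, $M^c(N)\cong\bigoplus_{i,p}H_i(C)_p\otimes\Q(p)[2p+i]$.
\end{Corollary}

\begin{proof}
The motive $M^c(N)$ is a summand of the direct image of $M^c(N_{k'})$, which is a sum of shifted twists of Artin motives by Theorem \ref{main}. By the Krull--Schmidt theorem, $M^c(N)$ is such a sum as well. It remains to identify the $\Gamma$-modules $H_i(\gr_pM^c(N_{k'}))$.

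The inclusion $G\times^TN_T\subset G/T\times N$ is defined over $k$, and $\Gamma$ permutes the varieties $Z_F$. The isomorphisms in the proof of Theorem \ref{main} thus commute with $\gamma^*$. This element fixes the class $[B/T]$ and acts on the factor $N$ as $\gamma$, which gives the claim.
\end{proof}

We return to split groups. In characteristic zero, $[Z]$ denotes the class of $Z$ in $K_0({\rm Var}_k)$. In positive characteristic, we use the quotient of this ring in which finite universal homeomorphisms give equalities of classes; in characteristic zero these relations hold automatically. We put $\LL=[\mathbb{A}^1]$. No localization is needed.

\begin{Corollary}\label{class}
We have
\[[N]=\sum_{F\in\Sigma^+}(-1)^{c(F)}\,\LL^{\,n_F+\dim V_F}\,[G/P_F].\]
\end{Corollary}

\begin{proof}
The strata of Theorem \ref{kempf}(3) are defined over $k$, and they give
\[[N]=1+\sum_\beta[G/P_\beta]\,\LL^{\dim V_{\geq\beta}-\dim V_{=\beta}}\bigl(\LL^{\dim V_{=\beta}}-[N(L'_\beta,V_{=\beta})]\bigr).\]
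As in \cite{CP}, induction on the rank shows that $[N]=n_V(\LL)$ for a polynomial $n_V(q)$ defined by this recursion. By (M1), the polynomial $\sum_p\chi(\gr_pM^c(N))q^p$ satisfies the same recursion. By Theorem \ref{main}, $n_V$ is therefore the Euler characteristic of $C$, graded by level.

We have $\Sb^{W_F}=\CH^*(G/P_F)$ and $\dim G/P_F=n-n_F$. A cycle of dimension $j$ on $G/P_F$ thus has level $j+n_F+\dim V_F$, and the formula follows.
\end{proof}

Let $N^F$ be the nullcone for the action of $L_F$ on $\bigoplus_{\chi|_F=0}V_\chi$. For the smallest face $F_0$ we have $N^{F_0}=N$, so the next identity is a recursion for $[N]$.

\begin{Corollary}\label{recursion}
We have
\[\sum_{F\in\Sigma^+}(-1)^{c(F)}\,\LL^{\dim V_F}\,[G/P_F]\,[N^F]=\LL^n .\]
\end{Corollary}

\begin{proof}
We apply Corollary \ref{class} to $N^F$, using the elements of $\Psi$ which vanish on $F$. The dominant faces of this arrangement correspond to the $F'\in\Sigma^+$ with $F'\geq F$. The left-hand side becomes
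\[\sum_{F'\in\Sigma^+}(-1)^{c(F')}\,\LL^{\,n_{F'}+\dim V_{F'}}\,[G/P_{F'}]\sum_{F\leq F'}(-1)^{c(F)} .\]
By Euler's relation, the inner sum vanishes unless $F'=F_0$. This face contributes $\LL^n$.
\end{proof}

\subsection{Quivers}\label{quivers}

Let $Q$ be a finite quiver with $r_{ij}$ arrows from $i$ to $j$ and Euler form $\langle\bd,\mathbf{e}\rangle=\sum_id_ie_i-\sum_{i,j}r_{ij}d_ie_j$. The group $G_\bd=\prod_i{\rm GL}_{d_i}$ acts on the space of representations of dimension vector $\bd$, with nullcone $N_\bd$. We put $|\bd|=\sum_id_i$.

Let $x_{i,a}$, for $1\leq a\leq d_i$, be the standard characters of the diagonal torus. An arrow $i\to j$ contributes the weights $x_{j,b}-x_{i,a}$. We let $\Psi$ consist of all differences of standard characters, and define dominance by $x_{i,1}\leq\dots\leq x_{i,d_i}$.

A face $F\in\Sigma^+$ then corresponds to an ordered decomposition $\bd=\bd^1+\dots+\bd^s$ into non-zero parts. Here $d^l_i$ counts the coordinates at the vertex $i$ which take the $l$-th smallest of the values of all coordinates. We find
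\[c(F)=|\bd|-s,\qquad n_F+\dim V_F=\sum_i\binom{d_i}{2}-\sum_{l<l'}\langle\bd^l,\bd^{l'}\rangle,\]
and $[G/P_F]$ is a product of Gaussian multinomial coefficients. Thus Corollary \ref{class} specializes to \cite[Corollary 3.3]{GR}, which is the value at $t=-1$ of the next formula.

\begin{Corollary}\label{quiver}
The identity
\[\sum_{i,p}h_{i,p}\,t^iq^p=\sum_{\bd^1+\dots+\bd^s=\bd}t^{|\bd|-s}\,q^{\sum_i\binom{d_i}{2}-\sum_{l<l'}\langle\bd^l,\bd^{l'}\rangle}\genfrac{[}{]}{0pt}{}{\bd}{\bd^1,\dots,\bd^s}_q\]
holds for $N_\bd$ if and only if $r_{ij}\geq d_i+d_j-1-\delta_{ij}$ for all $i,j$ in the support of $\bd$.
\end{Corollary}

\begin{proof}
The identity says that $C$ has zero differential. For $F\lessdot F'$, the element $e_{F,F'}$ is divisible by $(x_{j,b}-x_{i,a})^{r_{ij}}$ for some $(i,a)\neq(j,b)$. Up to the action of $W$, each such power is itself some $e_{F,F'}$, obtained by splitting a part of total dimension two. So we have to decide when these powers vanish in $\Sb$.

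For $i\neq j$, the class $x_{j,b}-x_{i,a}$ comes from $\mathbb{P}^{d_i-1}\times\mathbb{P}^{d_j-1}$, and its last non-zero power has exponent $d_i+d_j-2$. For $i=j$, it is $W$-conjugate to the pullback of an ample class on the variety of incident lines and hyperplanes in $k^{d_i}$, which has dimension $2d_i-3$. Both pullbacks to $\Sb$ are injective, and the claim follows.
\end{proof}

\subsection{Examples}

\begin{enumerate}
\item[(1)] Let $V=\mathfrak{g}^{\oplus m}$ consist of $m$ copies of the adjoint representation, and let $\Psi$ consist of the roots and zero. The dominant faces correspond to sets $I$ of simple roots, and
\[[N]=\sum_I(-1)^{|I|}\,\LL^{\,n_I+m(n-n_I)}\,[G/P_I].\]
For $m>n$, every $e_{F,F'}$ with $F<F'$ has degree greater than $n$, so the differential of $C$ vanishes. We obtain
\[M^c(N)\cong\bigoplus_IM^c(G/P_I)\otimes\Q\{n_I+m(n-n_I)\}[\,|I|\,].\]

\item[(2)] Let ${\rm SL}_3$ act on ternary cubics, and let $\Psi$ be the set of weights. The dominant faces are the origin, the rays $a,\rho,b$ through $(2,-1,-1)$, $(1,0,-1)$, $(1,1,-2)$, and the two chambers $F_1,F_2$ between consecutive rays. The dimensions of the spaces $V_F$ are $0,3,4,4,4,5$, respectively.

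Since $e_{\rho,F_1}=1$, we can cancel the summands of $\rho$ and $F_1$. This leaves
\[\Q\longrightarrow\Sb^{W_a}\oplus\Sb^{W_b}\longrightarrow\Sb .\]
The first map is zero for reasons of level. Up to signs, the second has the components $3x_2(x_1+2x_2)$ and $x_1-x_2$. The latter maps $\Sb^{W_b}$ isomorphically onto the $W_b$-anti-invariants. These contain the image of the former, since $x_1^2+x_1x_2+x_2^2=0$ in $\Sb$ and all elements of degree three are anti-invariant. Hence
\[M^c(N)\cong\Q\{8\}\oplus\Q\{7\}\oplus\Q\{6\}\oplus\bigl(\Q\{6\}\oplus\Q\{5\}\oplus\Q\{4\}\bigr)[1]\oplus\Q\{3\}[2].\]
Two of these summands cancel in $[N]=\LL^8+\LL^7-\LL^5-\LL^4+\LL^3$.

\item[(3)] It is conjectured in \cite{CP} that $(n_V(q)-1)/(q-1)$ has non-negative coefficients. The summands of odd degree show that this fails. Let ${\rm SL}_4$ act on $\mathfrak{sl}_4^{\oplus m}$ with $m\geq6$. The coefficient of $q^{5m}$ in the quotient is the sum of the coefficients of $n_V$ in degrees above $5m$. In (1), these degrees are occupied exactly by the terms with $|I|\leq1$, so the coefficient is $24-3\cdot12=-12$. This can also be read off from the polynomial listed in \cite[Section 3.2(4)]{GR}.
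\end{enumerate}

\section{Free resolution and Koszul duality}

We now show that the complex $K$ itself has a geometric meaning. Let $\CH^G_*(N)$ be the equivariant Chow group \cite{EG}. For a chamber $F\in\Sigma^+$, we have $\CH^G_*(G\times^BV_F)=S$. Pushforward along the proper maps $G\times^BV_F\to N$ thus defines a map $K_0\to\CH^G_*(N)$.

\begin{Theorem}\label{resolution}
This map makes $K$ a graded free resolution of $\CH^G_*(N)$ over $S^W$. In particular, $H_i(C)={\rm Tor}_i^{S^W}(\CH^G_*(N),\Q)$.
\end{Theorem}

\begin{proof}
Each $S^{W_F}$ is free over $S^W$. Let $h$ be the functor $F\mapsto\CH^T_*(V_F)=S$, with transition maps $e_{F,F'}$. As in the proof of Theorem \ref{main}, we have $K=C(\Sigma,h)^{\sgn}$.

Suppose that $C(\Sigma,h)$ has homology in positive degrees, and let $\mathfrak{p}\subset S$ be a minimal prime of the support of this homology. Let $\Sigma'$ be the poset of faces defined by those weights of $V$ which lie in $\mathfrak{p}$. If these weights span a space of dimension $r$, then all faces in $\Sigma'$ have codimension at most $r$, and $r\leq{\rm depth}\,S_\mathfrak{p}$.

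The remaining weights are units in $S_\mathfrak{p}$. Divide $h(F)_\mathfrak{p}$ by the product of those which occur in $V_F$. This identifies $h_\mathfrak{p}$ with the pullback of a functor $h'$ along the natural map $\phi\colon\Sigma\to\Sigma'$, where all values of $h'$ are $S_\mathfrak{p}$. For $F'\in\Sigma'$, the union of the faces $F$ with $\phi(F)\geq F'$ is the open star of $F'$. By \eqref{convex}, $\phi$ is homotopy cofinal. Thus $C(\Sigma,h)_\mathfrak{p}$ and $C(\Sigma',h')$ have the same homology.

The latter is a complex of finite free $S_\mathfrak{p}$-modules of length at most ${\rm depth}\,S_\mathfrak{p}$, and its homology in positive degrees has finite length. By the acyclicity lemma \cite{PS}, such a complex is exact in positive degrees. This contradicts the choice of $\mathfrak{p}$. So $C(\Sigma,h)$, and with it $K$, is exact in positive degrees.

To compute $H_0$, we apply Lemma \ref{descent} and Proposition \ref{abel} to finite-dimensional approximations $E$ of the universal $G$-torsor. With (M2), they give
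\[H_0(C(\Sigma,h))=\CH^T_*(N_T),\qquad H_0(K)=\CH^T_*(N_T)^{\sgn}=\CH^T_*(N)^{\sgn}.\]
We have $\CH^T_*(N)=S\otimes_{S^W}\CH^G_*(N)$ by \cite{EG,B2}. Pushforward along the fibre $G/B$ acts on the factor $S$ by antisymmetrization, followed by division by the product of the positive roots, up to sign. It therefore maps the sign part isomorphically to $\CH^G_*(N)$. It sends the anti-invariant chain $\sum_w\sgn(w)w(f[V_F])$ to $|W|$ times the image of $f[V_F]$. Hence the resulting isomorphism $H_0(K)\cong\CH^G_*(N)$ is $|W|$ times the given map.
\end{proof}

For a quiver $Q$, the nilpotent Chow--Hall algebra is
\[\mathcal{H}=\bigoplus_\bd\CH^{G_\bd}_*(N_\bd),\]
with the product of \cite{KS}, formed in Chow groups as in \cite{FR}. To define it, let $Z\subset N_{\bd'+\bd''}$ consist of the block triangular representations with quotient of dimension $\bd'$ and subrepresentation of dimension $\bd''$, and let $P$ be the corresponding parabolic subgroup. One pulls back along the vector bundle $Z\to N_{\bd'}\times N_{\bd''}$ and pushes forward along $G_{\bd'+\bd''}\times^PZ\to N_{\bd'+\bd''}$.

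We grade $\mathcal{H}$ by $|\bd|$ and fix a total order on the vertices. The degree one part is $\mathcal{H}_1=\bigoplus_i\Q[x]\epsilon_i$. We write the elements of $\Q[x]\epsilon_i\otimes\Q[x]\epsilon_j$ as $f(x,y)\epsilon_i\epsilon_j$.

\begin{Theorem}\label{koszul}
For every finite quiver, $\mathcal{H}$ is a Koszul algebra. It is generated by $\mathcal{H}_1$, subject to the relations
\begin{align*}
(y-x)^{r_{ii}}f(x,y)\,\epsilon_i\epsilon_i&=0&&\text{for $f$ symmetric},\\
(y-x)^{r_{ij}}f(x,y)\,\epsilon_i\epsilon_j&=(y-x)^{r_{ji}}f(y,x)\,\epsilon_j\epsilon_i&&\text{for $i<j$ and $f$ arbitrary}.
\end{align*}
\end{Theorem}

\begin{proof}
Let $\Lambda_\bd$ be the ring $S^W$ for the group $G_\bd$. For $\bd=\bd'+\bd''$, we split the variables into two groups $x'$ and $x''$, so that $\Lambda_\bd\subset\Lambda_{\bd'}\otimes\Lambda_{\bd''}$. Put $\sigma(\bd',\bd'')=\sum_{i>j}d'_id''_j$. We define a coproduct on $\Lambda=\bigoplus_\bd\Lambda_\bd$ with components
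\[\Delta_{\bd',\bd''}(f)=(-1)^{\sigma(\bd',\bd'')}\,f\cdot\prod_{i,j}\prod_{a,b}\bigl(x''_{j,b}-x'_{i,a}\bigr)^{r_{ij}} .\]
It is coassociative, because the factor multiplying $f$ is multiplicative in each group of variables.

In the notation of Section \ref{quivers}, we have $S^{W_F}=\Lambda_{\bd^1}\otimes\dots\otimes\Lambda_{\bd^s}$. A relation $F\lessdot F'$ splits one part $\bd^l$ into $\bd'$ and $\bd''$, and $e_{F,F'}$ is the product displayed above.

To compare signs, orient $\mathfrak{a}$ by the coordinates $x_{i,a}$ in lexicographic order. Orient $F$ by the $s$ distinct values of the coordinates in increasing order, multiplied by $(-1)^{\sum_{l<l'}\sigma(\bd^l,\bd^{l'})}$. This trivializes all $o_F$, and for chambers it agrees with the orientation of $\mathfrak{a}$. The incidence sign for the above splitting is $(-1)^{l+\sigma(\bd',\bd'')}$, up to a sign depending only on $s$ and $\bd$.

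The direct sum of the complexes $K$ over all $\bd$ is therefore the cobar complex of $\Lambda$, with $K_i$ in tensor length $|\bd|-i$. The sum of the terms $K_0$ is the tensor algebra of $\mathcal{H}_1$. Its map to $\mathcal{H}$ is pushforward from the spaces of representations with a complete flag, which is the iterated Hall product.

By Theorem \ref{resolution}, the cobar cohomology of $\Lambda$ is concentrated in tensor length equal to the degree, and it is isomorphic to $\mathcal{H}$ as an algebra. The first property is the definition of a Koszul coalgebra. The cohomology of a Koszul coalgebra is its quadratic dual algebra, and this algebra is Koszul; no finiteness assumption is needed \cite[Section 2]{PV}. The relations are the images of $K_1\to K_0$ for $|\bd|=2$, which are the ones listed.
\end{proof}

\begin{Remark}
By Theorem \ref{resolution} and Corollary \ref{class}, the series $\sum_p\dim\CH^G_p(N)\,\LL^{p-\dim G}$ is the expansion of $[N]/[G]$ in $\LL^{-1}$. The identity of generating functions in \cite[Corollary 3.2]{GR}, which is equivalent to the recursion \cite[Theorem 2.2]{GR}, is thus the numerical form of the Koszul duality between $\mathcal{H}$ and $\Lambda$.
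\end{Remark}

\end{document}
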